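# Fermion-dimer s-wave phase shift for different masses: monotonic behaviour and large mass ratio asymptotics up to dimer breakup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the s-wave scattering of a fermion on a dimer in the zero-range limit, over the whole elastic range of energies. For every mass ratio we prove that the phase shift decreases strictly with the collision energy and with the mass ratio. The zeros of the scattering amplitude are therefore simple and can be counted exactly. For large mass ratio we obtain closed expressions with controlled errors, from zero energy up to dimer breakup, together with the first correction beyond the Born-Oppenheimer approximation. The return of the phase shift toward zero, predicted by the existing analytical solution, does not occur. The number of zeros grows as $0.298\sqrt{m_\uparrow/m_\downarrow}$, and the scattering length is given by a Lambert function up to terms of order $1/\ln^2(m_\uparrow/m_\downarrow)$.

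## I. INTRODUCTION

Near a wide Feshbach resonance, a mixture of two fermionic species is specified by the masses $m_\uparrow$, $m_\downarrow$ and the scattering length $a$. For $a>0$ dimers form, and the simplest process sensitive to their structure is the collision of a dimer with an $\uparrow$ atom. It is governed by the equation of Skorniakov and Ter-Martirosian [1].

When $m_\uparrow/m_\downarrow$ is large the s-wave interaction is strongly repulsive. Petrov [2] traced this to the Born-Oppenheimer potential of the light atom, which was discussed further by Levinsen and Petrov [3]. With $L=\ln(m_\uparrow/m_\downarrow)$ and $C$ the Euler constant, Alzetto, Combescot and Leyronas [4] found the scattering length $a_3/a\simeq L-\ln L+2C$. In Ref. [5] they obtained the phase shift

$$\delta_0\simeq ka\,\ln\!\left(L\,m_\downarrow/m_\uparrow\right)+\arg\Gamma(1+2ika),$$

and deduced that the amplitude has many zeros. This expression passes through a minimum and eventually becomes positive. It comes without an error estimate, and its authors noted that it departs from their numerical results as the energy rises.

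The Born-Oppenheimer method also lacks an error estimate here. It is especially doubtful near breakup, where the turning point reaches the distance at which the light atom ceases to be bound. A rigorous justification has been given for bound states in one dimension [6], but we know of none for three-dimensional zero-range scattering.

In this paper we treat the whole elastic range. We show that $\delta_0$ is strictly decreasing for all masses, Eq. (14). For large mass ratio we find $\delta_0$ with an error $O(1/ka)$, Eq. (28), and with an error $O(ka/L^2)$ at low energy, Eq. (35). One of these two errors is always $O(1/L)$. At any finite fraction of the breakup energy we also obtain the next term, Eq. (31), which leaves an error $o(\sqrt{m_\downarrow/m_\uparrow})$.

Several of our tools are known. The hyperbolic change of variable goes back to Minlos and Faddeev [7], and was used for bosons in Ref. [8]. Difference equations for zero-range three-body problems, and their exact solution at breakup, are found for bosons in Refs. [9,10]. We also adapt hypervirial identities [11], Lavine's formula for the time delay [12] and Kato's identity [13].

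Section II contains the results valid for any mass ratio. Section III deals with a very light $\downarrow$ atom and ends with a discussion.

## II. s-WAVE SCATTERING FOR ANY MASS RATIO

### A. Basic equation

We set $\hbar=a=1$ and call $k$ the relative momentum. We use the parameters

$$\cos\theta=\frac{m_\uparrow}{m_\uparrow+m_\downarrow},\quad \phi=\frac\pi2-\theta,\quad \tanh\xi=k\sin\theta,\quad \lambda=\frac1\kappa=\cosh\xi,\quad \varepsilon=1-\kappa^2 .\tag{1}$$

Thus $\varepsilon$ is the collision energy in units of the dimer binding energy, and breakup corresponds to $\xi=\infty$.

Let $a_3(q)$ be the half-shell amplitude of Ref. [5], which decays at large $q$ and gives $f_0=-a_3(k)=e^{i\delta_0}\sin\delta_0/k$. In terms of

$$\Psi(q)=\frac{\pi}{2k}\delta(q-k)-\frac{q\,a_3(q)}{q^2-k^2-i0},$$

Eq. (5) of that reference reads

$$\Big(\sqrt{\kappa^2+q^2\sin^2\theta}-1\Big)\Psi(q)+\frac1{2\pi\cos\theta}\int_0^\infty\! dq'\,\Psi(q')\ln\frac{\kappa^2+q^2+q'^2+2qq'\cos\theta}{\kappa^2+q^2+q'^2-2qq'\cos\theta}=0 .\tag{2}$$

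With $q\sin\theta=\kappa\sinh\eta$, the logarithm becomes $l(\eta-\eta')-l(\eta+\eta')$, where

$$l(\eta)=\ln\frac{\cosh\eta+\sin\phi}{\cosh\eta-\sin\phi},\qquad \int_{-\infty}^\infty l(\eta)e^{is\eta}d\eta=\frac{2\pi\sinh\phi s}{s\cosh(\pi s/2)} .$$

The odd extension $\Xi$ of $\Psi\cosh\eta$ therefore obeys $\Xi+l*\Xi/(\pi\sin2\theta)=\lambda\,\Xi/\cosh\eta$. We define

$$J=\frac{\sinh\phi s}{\sin\phi\,\sinh(\pi s/2)},\quad \Lambda=s\coth\frac{\pi s}2+\frac J{\sin\theta},\quad b=\frac s\Lambda,\quad U=b\coth\frac{\pi s}2,\tag{3}$$

and write the sine transform of $\Xi$ as $U(s)u(s)$. With $p=-i\partial_s$ we obtain $u=\lambda(\cosh p)^{-1}Uu$, that is

$$\mathcal Lu\equiv\tfrac12\left[u(s+i)+u(s-i)\right]-\lambda U(s)u(s)=0 .\tag{4}$$

The function $u$ is odd. The singularity of $\Psi$ at $q=k$ gives, up to a constant factor, $u\simeq\sin(\xi s+\delta_0)$ for $s\to+\infty$. We adopt this normalization.

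We need two properties of $\Lambda$. First, for real $s$,

$$\Lambda(s+i)=s\tanh\frac{\pi s}2+\frac{\cosh\phi s}{\sin\theta\cosh(\pi s/2)}+i(1-J)\tanh\frac{\pi s}2 .\tag{5}$$

The real part is positive, so by the minimum principle $\Lambda$ has no zero for $|\mathrm{Im}\,s|\le1$. Hence $b$ and $U$ are analytic in a slightly wider strip. Since $(\cosh p)^{-1}$ widens a strip of analyticity by one unit, $u$ is analytic for $|\mathrm{Im}\,s|<2$. The potential $Q=1-U=J/(\Lambda\sin\theta)$ is positive on the real axis and is $O(e^{-\theta|s|})$.

Second, we have

$$J=\frac{s}{\sinh(\pi s/2)}\;{}_2F_1\!\Big(1+is,1-is;\tfrac32;\tfrac{1-\sin\theta}2\Big).$$

All coefficients of this series are positive, so $J$ is a decreasing and strictly convex function of $\sin\theta$. It lies above its tangent at $\theta=0$, which is $1-s\coth(\pi s/2)\sin\theta$. Consequently

$$\partial_\phi\Lambda>0,\qquad \Lambda\sin\theta>1 .\tag{6}$$

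For a real function $f$ we write $Df(s)=\mathrm{Im}f(s+i)$, so that $D=i\sinh p$. Equations (5) and (6) give, for $s>0$,

$$g\equiv b-D\Lambda=J\tanh\frac{\pi s}2\left(1-\frac1{\Lambda\sin\theta}\right)>0 .\tag{7}$$

### B. Equation for the density

Let $u$ be a real odd solution of Eq. (4) and set $\rho=u^2\coth(\pi s/2)$. This function is regular because $u(0)=0$. From $u(s+i)=\lambda Uu+iDu$ we find $D\rho=2\lambda b\,u\,Du$.

The real function $\Pi(s)=u(s+i/2)u(s-i/2)$ satisfies $\Pi(s+i/2)=\lambda b\rho+iu\,Du$. Hence $\lambda b\rho=\cosh(p/2)\Pi$ and $u\,Du=i\sinh(p/2)\Pi$. We introduce

$$\mathsf M=\frac p{\sinh p},\qquad \mathsf N=\frac2p\tanh\frac p2 ,$$

which are convolutions with the probability densities $(\pi/4)\cosh^{-2}(\pi s/2)$ and $(2/\pi)\ln\coth(\pi|s|/2)$. Eliminating $\Pi$ gives a closed equation:

$$\kappa^2D\rho=b\,\mathsf N\,\partial_s(b\rho).\tag{8}$$

Let $H$ be even and Lipschitz, with exponentially decaying derivative and limit $H_\infty$. Let $\chi=e^{-s^2/S^2}$, where $S\to\infty$. We apply $\mathsf M$ to Eq. (8), use $\mathsf MD=\partial_s$, multiply by $\chi H$ and integrate by parts. The derivative of $\chi$ contributes only at large $s$, where $b=1$ and $\rho$ averages to $1/2$. This yields

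$$\int_0^\infty\rho\,\mathcal TH\,ds=\frac\varepsilon2H_\infty,\qquad \mathcal TH\equiv b\,\mathsf N\,\partial_s(b\,\mathsf MH)-\kappa^2\partial_sH .\tag{9}$$

An even function $G$ analytic in the strip can be written $G=\mathsf MH$, with $\partial_sH=DG$. The choice $G=\Lambda$ gives $\mathcal TH=\varepsilon b+\kappa^2g$. Now $H\simeq s$ at infinity, and the same integration by parts gives

$$\varepsilon\lim_{S\to\infty}\int_0^\infty\chi\left(b\rho-\tfrac12\right)ds=-\kappa^2\int_0^\infty g\rho\,ds .\tag{10}$$

For an exponentially decaying solution the term $1/2$ is absent. Since $b$ and $g$ are positive, such a solution must vanish.

This shows that the scattering problem is well posed. Indeed the outgoing solution satisfies $u=\sin\xi s-\lambda\,\mathcal G*(Qu)$, with

$$\mathcal G(s)=\frac{i\cos\xi s-\sin\xi s\,\coth\pi s}{\sinh\xi}.$$

On odd functions $Q^{1/2}\mathcal GQ^{1/2}$ is a Hilbert-Schmidt operator, smooth in $\xi\ge0$ and $0\le\phi<\pi/2$, and positive at $\xi=0$. For $\xi>0$, taking the imaginary part of its quadratic form shows that a homogeneous solution has $\int Qu\sin\xi s\,ds=0$. Such a solution decays, and is therefore zero. By the Fredholm alternative $u$ is unique and smooth in the parameters. The same holds for $\delta_0$, which we fix by $\delta_0=0$ at $\xi=0$.

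### C. Variation of the phase shift

For an odd $v$, analytic in the strip, we can move $\mathcal L$ onto $\chi u$. For the functions $v$ used below this gives

$$\int_0^\infty\chi u\,\mathcal Lv\,ds=-\sinh\xi\int_0^\infty(\partial_s\chi)\,v\cos(\xi s+\delta_0)\,ds+o(1).\tag{11}$$

The choices $v=\partial_\xi u$ and $v=\partial_\phi u$ have $\mathcal Lv=Uu\sinh\xi$ and $\mathcal Lv=-\lambda Uu\,\partial_\phi\ln\Lambda$. They lead to

$$\partial_\xi\delta_0=2\lim_{S\to\infty}\int_0^\infty\chi\left(b\rho-\tfrac12\right)ds,\qquad \partial_\phi\delta_0=-2\coth\xi\int_0^\infty b\rho\,\partial_\phi\ln\Lambda\,ds .\tag{12}$$

If instead $v\simeq\sin(\xi s+\tilde\delta)$, we obtain Kato's identity

$$\int_0^\infty u\,\mathcal Lv\,ds=\tfrac12\sinh\xi\,\sin(\tilde\delta-\delta_0).\tag{13}$$

Combining Eqs. (6), (7), (10) and (12), we reach our first result:

$$\boxed{\;\partial_\xi\delta_0=-\frac2{\sinh^2\xi}\int_0^\infty g\rho\,ds<0,\qquad \partial_\phi\delta_0<0 .\;}\tag{14}$$

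For every mass ratio the phase shift decreases strictly throughout the elastic range. At fixed $\varepsilon$ it also decreases strictly with $m_\uparrow/m_\downarrow$.

### D. Breakup threshold

To integrate Eq. (14) we need the limit $\delta_{\rm b}$ of $\delta_0$ at breakup. It is the fermionic counterpart of the results of Refs. [9,10], and we derive it here for completeness.

Let $h$ be even, analytic and exponentially decaying in a strip wider than $|\mathrm{Im}\,s|\le1$. The function

$$G(s)=\frac1{2b(s)}\,\mathrm P\!\!\int_{-\infty}^\infty\coth(\pi t)\,h(s-t)\,dt$$

satisfies $\mathsf N\partial_s(bG)=h$ and tends to $\int_0^\infty h\,ds$. Equation (9) becomes

$$\int_0^\infty h\,b\rho\,ds=\frac\varepsilon2\int_0^\infty h\,ds+\kappa^2\int_0^\infty\rho\,DG\,ds .\tag{15}$$

Take first $h_1=1/\cosh(\theta s/2)$. Then $DG$ is odd and $|DG|\le\mathrm{const}\cdot bh_1$ for $s>0$. For small $\kappa$ the last term can be absorbed in the left-hand side, so $\int_0^\infty h_1b\rho\,ds$ stays bounded.

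Take next $h=\partial_\phi\ln\Lambda$. The same bound on $DG$ holds, so the last term is $O(\kappa^2)$. Equation (12) then gives $\partial_\phi\delta_0\to\partial_\phi\int_0^\infty\ln U\,ds$, locally uniformly in $\phi$.

For $\phi=0$, substitution shows that $Uu\propto\sin\xi s-\tanh\xi\tanh(\pi s/4)\cos\xi s$. Hence $\delta_0=-\arctan k$, which tends to $-\pi/4=\int_0^\infty\ln U\,ds$. For all masses we thus have

$$\delta_{\rm b}=\int_0^\infty\ln U\,ds=\frac\pi4+\int_0^\infty\ln b\,ds .\tag{16}$$

By Eq. (14), $f_0$ has exactly one zero in the elastic range for each integer $1\le n<|\delta_{\rm b}|/\pi$, and no other. Each zero is simple. As the mass ratio grows, it enters through the breakup threshold and moves steadily to lower $\varepsilon$.

## III. VERY LIGHT MASS

### A. Bounds on the density

We now take $\theta\simeq\sqrt{2m_\downarrow/m_\uparrow}$ small and set $x=\theta s$. A prime denotes $d/dx$, and $\langle f\rangle=\int_0^\infty f\rho\,dx$. Equation (9) keeps its form in this variable, with $\mathsf M$ and $\mathsf N$ of width $\theta$. The symbols $\lesssim$ and $\asymp$ involve constants independent of $\theta$, $\xi$ and $x$.

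For $x\ge0$, with $B_0=x+e^{-x}$ and $\gamma=2\theta/\sin2\theta=1+\tfrac23\theta^2+O(\theta^4)$, we have exactly

$$\theta\Lambda=B_0+(\gamma-1)e^{-x}+\frac{2(x-\gamma\sinh x)}{e^{\pi s}-1}.\tag{17}$$

The last term is $O(\theta^3e^{-2s})$ and its $x$ derivative is $O(\theta^2e^{-2s})$. We define

$$b_0=\frac x{B_0},\qquad g_0=b_0-B_0'=e^{-x}\Big(1-\frac1{B_0}\Big),\qquad y=b_0^2,\qquad z=1-y .$$

Then $z\asymp b_0'\asymp e^{-x}/(1+x)$ and $y'\asymp b_0z$. We extend $y$ and $z$ as even functions and $b_0$ as an odd one. The latter is $C^3$, with its first three derivatives $O(z)$.

From Eqs. (7) and (17), and from $J=e^{-x}+O(\theta^2e^{-x}+\theta e^{-2s})$, we obtain

$$|b-b_0|\lesssim\theta^2b_0z,\qquad |b'-b_0'|\lesssim\theta^2z,\qquad |g-g_0|\lesssim\theta^2e^{-x}\min(1,s),\tag{18}$$

and also $Q=(1-b_0)[1+O(\theta)]$.

For $H=1$, Eq. (9) is the sum rule $\langle b\,\mathsf Nb'\rangle=\varepsilon/2$. Since $b\,\mathsf Nb'\asymp y'$, it gives

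$$\langle y'\rangle\lesssim\varepsilon .\tag{19}$$

Next take $H=-\max(w-|x|,0)$, with $\theta\le w\le1$. Both $|\mathsf MH|$ and $|b\,\mathsf MH'|$ are $\lesssim we^{-2|x|}$, so Eqs. (9) and (19) give

$$\int_0^w\rho\,dx\lesssim\lambda^2w\,\varepsilon,\qquad \int_0^1\min(1,s)\,\rho\,dx\lesssim\lambda\varepsilon .\tag{20}$$

The second bound follows from the first with $w=\kappa$, together with Eq. (19) on $\kappa<x<1$. If $\kappa<\theta$ it follows from Eq. (19) alone, since $s\le\lambda x$.

### B. Phase shift up to breakup

We compute averages by choosing $H$ so that $\mathcal TH$ is close to a prescribed function. Let $F(y)$ satisfy $|F|\lesssim\ln(e/z)$ and $|\partial_y^nF|\lesssim y^{1/2-n}z^{-n}$ for $n=1,2,3$. We set

$$H=\int_0^1F(Y)\,\frac{d\tau}{\sqrt\tau},\qquad Y=(1-\tau)\kappa^2+\tau y .\tag{21}$$

An integration by parts in $\tau$ shows that $b_0(b_0H)'-\kappa^2H'=y'F$. Moreover

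$$\frac\varepsilon2H_\infty=\int_0^\infty y'F\rho_0\,dx,\qquad \rho_0=\frac{\sqrt\varepsilon}{2\sqrt{b_0^2-\kappa^2}}\quad (x>x_t).$$

Here $x_t$ is the turning point, $b_0(x_t)=\kappa$, and $\rho_0=0$ for $x<x_t$.

Differentiating Eq. (21) gives $|\partial_y^nH|\lesssim I_n+\tilde I_n$, where

$$I_n=\int_0^1\tau^{n-1/2}Y^{1/2-n}d\tau,\qquad \tilde I_n=\int_0^1\tau^{n-1/2}(1-Y)^{-n}d\tau .$$

For $y>\kappa^2/2$ we use $Y\ge\tau y$, and otherwise we take $Y$ as the integration variable. We treat $1-Y=(1-\tau)\varepsilon+\tau z$ in the same way. With $\ell=1+\ln(1+\varepsilon/z)$ we find

$$I_1\lesssim\frac1{\sqrt{y+\kappa^2}},\qquad I_n\lesssim\frac{y^{3/2-n}}{y+\kappa^2}\ \ (n=2,3),\qquad \tilde I_n\lesssim\frac{z^{1-n}\ell}\varepsilon .$$

The first three $x$ derivatives of $y$ are $O(z)$, and $y\asymp x^2$, $y'\asymp x$ near the origin. The chain rule therefore gives

$$|H|\lesssim\frac1\varepsilon,\qquad |H^{(n)}|\lesssim\frac{z\ell}\varepsilon+\frac{\mathbf 1_{|x|\le1}}{(|x|+\kappa)^{n-1}}\quad(n=1,2,3).\tag{22}$$

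Since $H'(0)=0$, the even extension of $H$ has a Lipschitz second derivative.

We now write $\mathsf M=1+\theta^2\tilde{\mathsf M}\partial_x^2$ and $\mathsf N=1+\theta^2\tilde{\mathsf N}\partial_x^2$. The kernels of $\tilde{\mathsf M}$ and $\tilde{\mathsf N}$ are $\lesssim\theta^{-1}e^{-2|x|/\theta}$. Then

$$\mathcal TH-y'F=(b-b_0)\mathsf N(b\mathsf MH)'+b_0\mathsf N\big((b-b_0)\mathsf MH\big)'+\theta^2b_0\mathsf N\big(b_0\tilde{\mathsf M}H''\big)'+\theta^2b_0\tilde{\mathsf N}(b_0H)''' .$$

All these convolutions preserve bounds by $z$ or $z\ell$, so Eqs. (18) and (22) apply term by term.

The only delicate contribution is that of the last term of Eq. (22) to $b_0\tilde{\mathsf M}H'''$. In the convolution over $t$ we use $|b_0(x)|\le|x-t|+|t|$. The first part is controlled by $|x|(|x|+\kappa)^{-2}\le\lambda$, and the second by $\int(|x|+\kappa)^{-2}dx\le2\lambda$. This contribution is thus $\lesssim\lambda z$, and altogether

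$$|\mathcal TH-y'F|\lesssim\theta^2y'\left(\ell/\varepsilon+\lambda\right).\tag{23}$$

The function $F=\ell$ is admissible and has $H_\infty\lesssim1$. For this choice Eqs. (9), (19) and (23) give

$$\langle y'\ell\rangle\lesssim\varepsilon(1+\theta^2\lambda)+\frac{\theta^2}\varepsilon\langle y'\ell\rangle .$$

Because $\theta^2/\varepsilon\asymp k^{-2}$, the last term can be absorbed when $k$ exceeds a fixed constant $k_*$. Then $\langle y'\ell\rangle\lesssim\lambda\varepsilon$, and for every admissible $F$

$$\Big|\langle y'F\rangle-\int_0^\infty y'F\rho_0\,dx\Big|\lesssim\theta^2\lambda .\tag{24}$$

We apply this to $F=g_0/y'=B_0^2(B_0-1)/[2x(1+x)]$. It is admissible, being analytic in $\sqrt y$ near the origin and growing linearly in $x$ with bounded derivatives.

We also have $\langle|g-g_0|\rangle\lesssim\theta^2\lambda$. This follows from Eq. (18), using Eq. (20) for $x\le1$ and $e^{-x}\lesssim y'\ell/\varepsilon$ for $x\ge1$. Hence $\langle g\rangle=\int g_0\rho_0\,dx+O(\theta^2\lambda)$.

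Let $W$ be the Lambert function, defined by $W(v)e^{W(v)}=v$. We introduce

$$\Phi(\xi)=\int_0^\xi W\!\left(\frac{\cosh\eta}{\cosh\xi-\cosh\eta}\right)d\eta=\xi x_t+\int_{x_t}^\infty\left[\xi-\operatorname{arccosh}(\lambda b_0)\right]dx .\tag{25}$$

The two forms agree because the first integrand is the solution $x$ of $b_0(x)=\kappa\cosh\eta$. The second form gives $\partial_\xi\Phi=\int_0^\infty(1-2b_0\rho_0)\,dx$. Integrating the identity

$$\Big(B_0\sqrt{b_0^2-\kappa^2}\Big)'=\frac{\varepsilon b_0+\kappa^2g_0}{\sqrt{b_0^2-\kappa^2}}$$

turns this into $\partial_\xi\Phi=2\sinh^{-2}\xi\int g_0\rho_0\,dx$. Equation (14) thus becomes

$$\partial_\xi\delta_0=-\frac{\partial_\xi\Phi}\theta+O\!\left(\frac{\theta\cosh\xi}{\sinh^2\xi}\right).\tag{26}$$

The error is integrable up to $\xi=\infty$. There, Eqs. (16) and (17) give

$$\delta_{\rm b}=-\frac{c_0}\theta+\frac\pi4-c_1\theta+O(\theta^3),\tag{27}$$

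with

$$c_0=\Phi(\infty)=\int_0^\infty\ln\Big(1+\frac{e^{-x}}x\Big)dx,\qquad c_1=\frac23\int_0^\infty\frac{dx}{1+xe^x}.$$

Integrating Eq. (26) down from breakup, we obtain

$$\boxed{\;\delta_0=-\frac{\Phi(\xi)}\theta+\frac\pi4+O\!\left(\frac1k\right),\;}\tag{28}$$

uniformly for small $\theta$ and $k_*\le k\le1/\sin\theta$.

### C. Next order

We now fix $\xi$ and let $\theta\to0$. With $P=\sqrt{b^2-\kappa^2}$, the expansion of Eq. (8) for a slowly varying density is

$$P(P\rho)'=-\theta^2\left[\tfrac16\kappa^2\rho'''+\tfrac1{12}\,b\,(b\rho)'''\right]+O(\theta^4).$$

Set $r=1/P$ and $\sigma=b/P$ beyond the turning point, and zero before it. Since $rr'''=(rr''-r'^2/2)'$, this equation is solved by

$$\hat\rho=\frac{\sqrt\varepsilon}2\,r\left\{1-\theta^2\left[\frac{\kappa^2}6\Big(rr''-\frac{r'^2}2\Big)+\frac1{12}\Big(\sigma\sigma''-\frac{\sigma'^2}2\Big)\right]\right\}.\tag{29}$$

The half-integer singularities at the turning point are taken as Hadamard finite parts, which obey the usual rules of differentiation. So $\hat\rho$ solves Eq. (8) up to $O(\theta^4)$ as a distribution, and tends to $1/2$ at infinity. It therefore satisfies Eq. (10) to the same accuracy. It also satisfies Eq. (9) to this accuracy for the function $H$ associated with $F=g_0/y'$, which is smooth for $x>0$. Subtracting the two versions of Eq. (9), we get

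$$\langle g\rangle-\int_0^\infty g\hat\rho\,dx=\int_0^\infty(g-\mathcal TH)(\rho-\hat\rho)\,dx+O(\theta^4).$$

The function $(g-\mathcal TH)/\theta^2$ converges, with its derivatives, locally uniformly on $x>0$. By Eqs. (18) and (23) it is bounded by a multiple of $y'\ell+\mathbf 1_{x\le1}$.

By Eq. (24), $\rho\to\rho_0$ weakly on $x>0$. The case $F=\ell$ shows that no weight $y'\ell\rho$ escapes to infinity, and the first bound in Eq. (20) shows that none concentrates at the origin. Since also $\hat\rho\to\rho_0$, the right-hand side is $o(\theta^2)$. Equations (10) and (14) then give

$$\theta\,\partial_\xi\delta_0=\int_0^\infty(2b\hat\rho-1)\,dx+o(\theta^2).$$

We integrate by parts, using $dr/db=-b/P^3$ and $d\sigma/db=-\kappa^2/P^3$. The integral becomes

$$\int_0^\infty(\sqrt\varepsilon\,\sigma-1)\,dx+\theta^2\sqrt\varepsilon\int\frac{\kappa^2b\,(2b^2+3\kappa^2)}{8P^7}\,b'^2dx .$$

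The first term is $-\partial_\xi$ of the second form of Eq. (25), evaluated with $b$ in place of $b_0$. Away from the origin $b=b_0-\tfrac23\theta^2b_0(1-b_0)+O(\theta^4b_0z)$, so this replacement adds $\tfrac23\theta^2\int(1-b_0)\sigma\,dx$ to $\Phi$.

The second term is $-\theta^2\partial_\xi$ of

$$\int\frac{\kappa^2b\,b'^2}{8P^5}dx=\frac1{24}\int b'\,\frac{d^2\sigma}{db^2}\,db=\frac1{24}\Big[\coth\xi+\int(\ln b')''\,\sigma\,dx\Big].$$

The term $\coth\xi$ comes from $x=\infty$, where $b''/b'\to-1$. This expression has the form of the second-order Bohr-Sommerfeld correction [14]. Collecting the two contributions, we define

$$\Phi_1(\xi)=\frac{\coth\xi}{24}+\int_{x_t}^\infty\left[\frac{(\ln b_0')''}{24}+\frac23(1-b_0)\right]\frac{b_0\,dx}{\sqrt{b_0^2-\kappa^2}} .\tag{30}$$

We have shown that $(\partial_\xi\delta_0+\partial_\xi\Phi/\theta)/\theta\to-\partial_\xi\Phi_1$, and Eq. (26) provides an integrable bound. Since $(\ln b_0')'$ goes from $0$ to $-1$, we have $\Phi_1(\infty)=c_1$. Dominated convergence and Eq. (27) give

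$$\boxed{\;\delta_0=-\frac{\Phi(\xi)}\theta+\frac\pi4-\theta\,\Phi_1(\xi)+o(\theta),\;}\tag{31}$$

uniformly for $\varepsilon_0\le\varepsilon\le1$, with any fixed $\varepsilon_0>0$.

### D. Low energy

It remains to treat $k\le L$. As in Refs. [4,5] we compare with an exponential potential, but we adjust both its height and its slope. We set

$$x_*=W\!\left(\frac2{\theta^2(1+k^2)}\right)\asymp L,\qquad \alpha=1+\frac1{x_*},\qquad V=(1+k^2)e^{-\alpha t},\qquad t=x-x_* .\tag{32}$$

Let $v_0\propto K_{i\nu}(2\sqrt V/\alpha)$, with $\nu=2\xi/(\alpha\theta)$. It solves $(p^2-\xi^2+\theta^2V)v_0=0$ and decays for $x\to-\infty$. We normalize it to $v_0\simeq\sin(\xi s+\tilde\delta)$.

Define $A=2\xi\coth\xi$, $Q_0=\theta^2V/A$ and

$$c(p)=\frac A{p^2-\xi^2}-\frac\lambda{\cosh p-\lambda}.$$

The real poles cancel, so $c(p)$ is uniformly bounded and has an exponentially decaying kernel. The function $v=v_0+c(p)Q_0v_0$ has the same phase as $v_0$, and satisfies exactly

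$$\mathcal Lv=\lambda\left[(Q-Q_0)v_0+Q\,c(p)Q_0v_0\right].\tag{33}$$

Equations (19) and (20) give $\int Qu^2dx\lesssim\varepsilon$. We apply Eq. (13) to $v(s)-v(-s)$ and use the Cauchy-Schwarz inequality. With norms taken in $L^2(\mathbb R,dx)$,

$$\theta\,|\sin(\tilde\delta-\delta_0)|\lesssim\|Q^{-1/2}(Q-Q_0)v_0\|+\|Q_0v_0\| .$$

The standard integral $\int_0^\infty w^{2n-1}K_{i\nu}^2(w)\,dw=2^{2n-3}\Gamma(n)^2|\Gamma(n+i\nu)|^2/\Gamma(2n)$ gives, for each fixed $n>0$,

$$\int e^{-n\alpha t}v_0^2\,dx\lesssim\frac{k^2}{1+k^2}.\tag{34}$$

We bound the norms as follows.

- For $x\ge x_*/2$ we have $Q_0/Q=(1+t/x_*)e^{-t/x_*}[1+O(\theta^{1/2})]$. Hence $(Q-Q_0)^2/Q\lesssim\theta^2(1+k^2)(1+t^4)e^{-t}/L^4$. By Eq. (34) with $n=1/2$ and $n=2$, this region contributes $O(\theta k/L^2)$ to the first norm.
- For $x<x_*/2$ the quantity $T=e^{-\alpha t}$ satisfies $T\gtrsim\theta^{-1/2}$, $Q_0\le T$ and $1/Q\lesssim T^2$. Hence $(Q-Q_0)^2/Q\lesssim T^4\lesssim\theta^4T^{12}$, and this region contributes $O(\theta^2k)$.
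- The second norm is $O(\theta^2k\sqrt{1+k^2})$.

Thus $|\sin(\tilde\delta-\delta_0)|\lesssim k/L^2$. Both phases are continuous and vanish at $k=0$, so no multiple of $\pi$ can intervene. We read $\tilde\delta$ from the small-argument form of $K_{i\nu}$, and use $\xi/\theta=k[1+O(\theta^2L^2)]$. For $k\le L$ this gives

$$\boxed{\;\delta_0=-kx_*+\frac k\alpha\ln\frac{\alpha^2}{1+k^2}+\arg\Gamma\!\left(1+\frac{2ik}\alpha\right)+O\!\left(\frac k{L^2}\right).\;}\tag{35}$$

For $k\to0$ we find $a_3=x_*+2C-(2+2C)/x_*+O(L^{-2})$. Since $dW/d\ln v=1-1/W+O(W^{-2})$, this can be written

$$\frac{a_3}a=W\!\left(e^{2+2C}\,\frac{m_\uparrow}{m_\downarrow}\right)-2+O(L^{-2}).\tag{36}$$

### E. Discussion

The results of Refs. [4,5] are recovered by setting $\alpha=1$ and $\ln x_*=\ln L$ in Eq. (35). Equation (36) shows that the first term they omit in $a_3/a$ is $(\ln L-2-2C)/L$.

At a finite fraction $\varepsilon$ of the breakup energy the difference is qualitative. The formula of Ref. [5] behaves as $k[\ln(2\varepsilon L)-2]$, which is positive for large $L$. The true phase shift is negative and behaves as $-\Phi/\theta$. By Eq. (14) it has no minimum inside the elastic range, whatever the masses.

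The leading term has a simple meaning. The antisymmetric Born-Oppenheimer level [2,3] has a wave number $\kappa_-=1-e^{-\kappa_-R}/R$, where $R$ is the distance between the heavy atoms. This is solved by $R=B_0(x)$ and $\kappa_-=b_0(x)$. Then $\Phi=\int R\,dP$, with $P=\sqrt{\kappa_-^2-\kappa^2}$, is the classical action on this level. Equation (28) therefore establishes the semiclassical Born-Oppenheimer phase, with an error that remains $O(\theta)$ even at breakup. The term $\theta\Phi_1$ has relative order $m_\downarrow/m_\uparrow$, which is beyond the accuracy of that approximation.

The $n$-th zero of the amplitude lies at $\Phi(\xi_n)=(n+\tfrac14)\pi\theta+O(\theta/k_n)$, provided $k_n\ge k_*$. Quadrature by hand gives $c_0\simeq1.322$ and $c_1\simeq0.511$, so the number of zeros is

$$\frac{c_0}{\pi\sqrt2}\sqrt{\frac{m_\uparrow}{m_\downarrow}}+O(1),\qquad \frac{c_0}{\pi\sqrt2}\simeq0.298 .$$

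Setting the three terms of Eq. (27) equal to $-n\pi$ places the entry of the first three zeros near the mass ratios $15.2$, $55$ and $117$. The first value agrees with the numerical result $15.27$ of Ref. [5].

## IV. CONCLUSION

The s-wave fermion-dimer problem leads to a closed equation for a density, from which exact identities follow. They show that for all masses the phase shift decreases strictly with energy and with mass ratio, and this fixes the number and the motion of the zeros of the amplitude.

For large mass ratio the same identities give the phase shift over the whole elastic range, with an error that vanishes uniformly. They also give its first correction beyond the Born-Oppenheimer approximation.

We have not evaluated the constants in the error terms. The p-wave contribution, and the effect of a finite resonance width, are not covered by this work.
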